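\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title[Universality of $E_0$-semigroups]{On the universality of $E_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every product system is known to come from some $E_0$-semigroup. We show that such a semigroup can be found inside any $E_0$-semigroup $\alpha$ on $\B(H)$ that does not consist of automorphisms. Given a nontrivial product system $E$ and $\eps>0$, there is an invariant type $I$ subfactor, containing $\alpha_\eps(\B(H))$, on which $\alpha$ has product system $E$. In particular, a single CCR flow yields every nontrivial cocycle conjugacy class by restriction, including those of type $III$. The reason is that any two nontrivial product systems are isomorphic up to an arbitrarily small displacement in time.
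\end{abstract}
\maketitle

\section{Formulation of the result}\label{S:form}

That every product system belongs to an $E_0$-semigroup was proved by Arveson \cite{arvIV}, and again by Liebscher \cite{lieb}, Skeide \cite{skeide} and Arveson \cite{arvEx}. These proofs build a Hilbert space out of the product system, and they give little control over the resulting dynamics. Arveson remarks in \cite{arvEx} that his examples are not pure, and recalls the problem of whether a pure one always exists. The answer was known there for spatial product systems and for the type $III$ examples of Powers \cite{powers}. In this note we show that the dynamics can be prescribed arbitrarily, up to a time lag as short as one likes.

We use the language of \cite{arvMono}. A product system is {\em nontrivial} if its fibres are infinite dimensional; the only alternative is that they are one dimensional. An $E_0$-semigroup is {\em proper} if its product system is nontrivial, that is, if it does not consist of automorphisms.

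\begin{thm}\label{thmA}
Let $\alpha$ be a proper $E_0$-semigroup on $\M=\B(H)$, let $E$ be a nontrivial product system, and let $\eps>0$. There is a type $I$ factor $\N$ with
$$
\alpha_\eps(\M)\subseteq\N\subseteq\M,\qquad \alpha_t(\N)\subseteq\N\quad(t\geq0),
$$
such that the product system of the restriction of $\alpha$ to $\N$ is isomorphic to $E$.
\end{thm}

Write $\beta$ for the restriction. Since $\alpha_{t+\eps}(\M)\subseteq\beta_t(\N)\subseteq\alpha_t(\M)$, the semigroups $\alpha$ and $\beta$ have the same tail algebra, with the same flow on it. Restriction is a bijection between their normal invariant states, with inverse $\rho\mapsto\rho\circ\alpha_\eps$. Yet the product system of $\beta$ is arbitrary. Thus a type $III$ semigroup contains CCR flows of every index in this way, up to cocycle conjugacy, and conversely we have the following.

\begin{cor}\label{corA}
Let $\eps>0$. Every proper $E_0$-semigroup is cocycle conjugate to the restriction $\beta$ of the CCR flow of index one to an invariant type $I$ subfactor $\N$, with the following properties. The semigroup $\beta$ is pure, the vacuum state $\omega_0$ is absorbing for $\beta$ in the sense of \cite{arvPure}, and
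$$
\omega_0(XY)=\omega_0(X)\omega_0(Y),\qquad X\in\N\cap\beta_t(\N)',\quad Y\in\beta_{t+\eps}(\N),\quad t\geq 0.
$$
\end{cor}

Indeed, the CCR flow $\alpha$ is pure, its vacuum is absorbing, and the vacuum factorizes over $\alpha_{t+\eps}(\M)'$ and $\alpha_{t+\eps}(\M)$, which contain $X$ and $Y$ respectively. In particular, the problem recalled in \cite{arvEx} has a positive answer.

We deduce Theorem \ref{thmA} from an isomorphism theorem, which is most easily stated on the circle $\T=\mathbb R/\mathbb Z$. For a product system $E$ put $H_E=E(1)$. Following Liebscher \cite{lieb}, define unitaries on $H_E$ by
$$
R_t(x\cdot y)=y\cdot x,\qquad x\in E(1-t),\quad y\in E(t),\quad 0<t<1,
$$
and $R_0=1$. They form a weakly measurable, hence strongly continuous, representation of $\T$. We write $\sigma_t=\operatorname{Ad}R_t$. To an arc $I=(s,s+l)$, $0<l<1$, we attach the type $I$ factor
$$
\A_E(I)=\sigma_s\big(\B(E(l))\otimes 1_{E(1-l)}\big),
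$$
and to the whole circle we attach $\B(H_E)$. Endpoints of arcs are immaterial. A partition of $\T$ into finitely many arcs $J$ gives a canonical identification of $H_E$ with $\bigotimes_J E(|J|)$, under which $\A_E(J)$ acts on the factor indexed by $J$. In particular, complementary arcs carry algebras that are each other's commutants. Let $I^\eps$ denote the $\eps$-neighborhood of $I$.

\begin{defn}
An {\em $\eps$-isomorphism} from $E$ to $G$ is a unitary $W:H_E\to H_G$ such that $WR_t=R_tW$ for all $t$, and $W\A_E(I)W^*\subseteq\A_G(I^\eps)$ for every arc $I$.
\end{defn}

Taking commutants shows that $W^*$ is then an $\eps$-isomorphism from $G$ to $E$. Under composition the parameters $\eps$ add, and one may tensor $W$ with the identity of a third product system.

\begin{thm}\label{thmB}
Any two nontrivial product systems are $\eps$-isomorphic for every $\eps>0$.
\end{thm}

This should be compared with the existence of uncountably many mutually nonisomorphic product systems of types $II$ and $III$ \cite{tsirelson}. The content of the theorem lies in the commutation with {\em all} rotations. For a finite group of small rotations it would be trivial.

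Let $F$ be the exponential product system of infinite index. In Section \ref{S:mark} we show that $F$ absorbs $E$, in that $E\otimes F$ is $\eps$-isomorphic to $F$. In Sections \ref{S:slow} and \ref{S:abs} we show that $E$ absorbs $F$. This is the harder part, since $E$ may have no units. Theorem \ref{thmA} is derived in Section \ref{S:res}.

Several of the tools are borrowed. An $\eps$-isomorphism is a continuous analogue of a quantum cellular automaton, and the splitting argument of Section \ref{S:res} adapts the support algebras of \cite{SW,GNVW}. Cutting at random markers is a device of ergodic theory \cite{KS}, and our rule for choosing them is the winnowing rule of \cite{SWA}. Section \ref{S:slow} rests on an approximate version of the classical proof that deficiency indices are constant in a half plane. The limiting argument of Section \ref{S:abs} follows the one-sided intertwining used for tensorial absorption of $C^*$-algebras \cite{rordam}. The existence theorem of \cite{arvEx} is used once, to produce the vectors $u(t)$ below.

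\section{Markers}\label{S:mark}

Let $F(t)$ be the $L^2$ space of a Poisson process on $(0,t)\times\mathbb N\times[0,1]$, whose intensity is the product of Lebesgue, counting and Lebesgue measures. We call the three coordinates of a point its {\em position}, {\em level} and {\em label}. Concatenation makes $F$ a product system. The chaos expansion identifies it with the exponential product system of infinite index, the constant function $1$ being the vacuum. The space $H_F$ is the $L^2$ space of the process with positions in $\T$, and $R_t$ rotates the positions.

Write $\gamma$ for a configuration with its labels erased, and put $K=L^2[0,1]$. Then
$$
H_F=\int^\oplus L^2([0,1]^\gamma)\,d\mathbb P(\gamma),
$$
and each point of $\gamma$ contributes a tensor factor $K$ to the fibre. Almost surely each level has finitely many points, all positions are distinct, and every arc contains points.

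Fix $0<\eps<1/2$. A point of $\gamma$ is a {\em marker} if it lies in some closed arc of length $\eps$ that contains no point of lower level. This rule commutes with rotations, and whether a point is a marker depends only on the points within distance $\eps$ of it. Every closed arc of length $\eps$ contains a marker, namely any of its points of lowest level. There is a finite family of arcs such that every arc of length $\eps$ contains one of them. Hence the markers have bounded level, and are finite in number. So they cut $\T$ into finitely many {\em blocks} $J=[x,x')$, each of length at most $\eps$.

Let $G$ and $G'$ be product systems, and let
$$
w(l):G(l)\otimes K\to G'(l)\otimes K,\qquad 0<l\leq\eps,
$$
be a Borel family of unitaries. Define a unitary $W:H_G\otimes H_F\to H_{G'}\otimes H_F$ fibrewise over $\gamma$, as follows. For each block $J=[x,x')$, apply $w(|J|)$ to the factor $G(|J|)$ of $H_G$ together with the factor $K$ of the marker $x$. Leave all other labels alone.

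\begin{lem}\label{lemMark}
$W$ is a $3\eps$-isomorphism from $G\otimes F$ to $G'\otimes F$.
\end{lem}

\begin{proof}
The construction commutes with rotations. Let $I$ be an arc such that $I^{3\eps}$ has a complementary arc $I'$. The two are separated by a set $S$ consisting of two arcs of length $3\eps$. Decompose both Hilbert spaces as direct integrals over the restriction $\gamma_S$ of $\gamma$ to $S$. The algebras of $I$ and $I'$ are decomposable, and so is $W$.

The middle third of each component of $S$ contains markers, and these are determined by $\gamma_S$. Let $x_1,x_2$ be the first markers in the two middle thirds. They cut $\T$ into an arc containing $I$ and an arc containing $I'$, and each fibre splits accordingly into two tensor factors. The blocks in the first arc are determined by $\gamma_S$ and the configuration in $I$. Those in the second are determined by $\gamma_S$ and the configuration in $I'$. Hence the fibre of $W$ has the form $W_1(\gamma_S)\otimes W_2(\gamma_S)$.

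The algebra of $I$ acts on the first factor, and the algebra of $I'$ acts on the second. Therefore $W\A_{G\otimes F}(I)W^*$ commutes with $\A_{G'\otimes F}(I')$, as required.
\end{proof}

Take $G=E$, let $G'$ be the trivial product system, and let $w(l)$ be any Borel family of unitaries from $E(l)\otimes K$ onto $K$. We obtain:

\begin{cor}\label{corMark}
For every product system $E$ and every $\eps>0$, the systems $E\otimes F$ and $F$ are $\eps$-isomorphic.
\end{cor}

\section{Slowly varying operators}\label{S:slow}

In this section $E$ is nontrivial and $\A=\A_E$. For $s\in\T$, let $|s|$ be the distance from $s$ to $0$. Our aim is the following.

\begin{prop}\label{propKey}
For every $0<\kappa<1/4$ there is a sequence of contractions $c_m\in\A(0,\kappa)$ such that $c_m^*\to0$ strongly and, for every $s\in\T$,
$$
c_m^*\sigma_s(c_m)\to\Lambda(s)\cdot 1\quad\text{weakly},\qquad\text{where }\ \Lambda(s)=\max(1-|s|/\kappa,0).
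$$
\end{prop}

Thus $c_m$ imitates the creation of a particle whose wave function is constant on $(0,\kappa)$. Isometries whose adjoints tend to zero are plentiful. The difficulty is to keep their translates from oscillating.

By \cite{arvEx} there is an essential representation $\phi$ of $E$ on a Hilbert space $H$. In this section $\alpha$ denotes the associated $E_0$-semigroup, and we abbreviate $\phi(x)\eta$ to $x\eta$. Fix a unit vector $\xi\in H$ and put $H_t=E(t)\xi$. The projection $P_t$ onto $H_t$ is the image under $\alpha_t$ of the projection onto $\mathbb C\xi$, so $P_t\xi\to\xi$ as $t\to0$. For small $t>0$ we can therefore define a Borel section of unit vectors $u(t)\in E(t)$ by
$$
u(t)\xi=P_t\xi/\|P_t\xi\|.
$$
Put $V_t=\phi(u(t))$ and $V_0=1$. These are isometries, and $V_t\xi\to\xi$. Since $V_tX\xi=\alpha_t(X)V_t\xi$ for $X\in\B(H)$, we have $V_t\to1$ strongly.

Let $M$ be a large constant and put $\delta=e^{-M}$. Until the end of the proof of Lemma \ref{lemSlow}, the constants implied by $O(\cdot)$ are absolute, and $M$ is large in terms of them. All times that occur will be $O(M/\lambda_0)$, where $\lambda_0$ is a second parameter. We take $\lambda_0$ so large that $\|V_t\xi-\xi\|\leq\delta$ at all such times. Then
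\begin{equation}\label{eqApprox}
\|V_sV_t-V_{s+t}\|\leq3\delta,\qquad \dist(v,H_{y'})\leq\delta\|v\|\quad(v\in H_y,\ y\leq y').
\end{equation}
The first inequality holds because $\|\phi(x)\|=\|x\xi\|$. For the second, compare $x\xi$ with $x\,u(y'-y)\xi$.

So $V$ is nearly a semigroup, in norm, and we can form its Cayley transforms. For $z=\lambda+ip$ with $\lambda\geq\lambda_0$, put
$$
G_z=\int_0^{M/\lambda}e^{-zt}V_t\,dt,\qquad C_z=1-2\lambda G_z.
$$
Write $V_{-r}=V_r^*$ for $r>0$. By (\ref{eqApprox}), $\|V_s^*V_t-V_{t-s}\|\leq3\delta$ for $s,t\geq0$. Substituting $r=t-s$ in the double integral for $G_z^*G_z$ gives
\begin{equation}\label{eqKernel}
2\lambda G_z^*G_z=G_z+G_z^*+\int_{|r|<M/\lambda}e^{-ipr}k(r)\,dr,
\end{equation}
where $k(r)$ does not depend on $p$, and
$$
\|k(r)\|\leq e^{-2M+\lambda|r|}+3\delta e^{-\lambda|r|}.
$$
Hence $\int\|k\|=O(\delta/\lambda)$ and $\int\|k\|^2=O(\delta^2/\lambda)$. The first of these estimates gives
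\begin{equation}\label{eqIsom}
\|C_z^*C_z-1\|=O(\delta).
\end{equation}
Call a subspace $S\subseteq H$ {\em $z$-deficient} if $\|C_z^*v\|\leq\|v\|/4$ for all $v\in S$. The next lemma says that deficiency can be carried from one value of $z$ to another with no accumulation of errors.

\begin{lem}\label{lemStep}
There is an absolute constant $0<\theta<1/2$ with the following property. Let $z,z'$ have real parts $\lambda,\lambda'\geq\lambda_0$, with $|z-z'|\leq\theta\lambda$. Let $y\geq M/\lambda_0$ and $y'=y+M/\lambda'$. If $H_y$ contains a $z$-deficient subspace of dimension $n$, then $H_{y'}$ contains a subspace of dimension $n$ on which
$$
\|C_{z'}^*v'\|=O(\delta)\|v'\|.
$$
In particular, this subspace is $z'$-deficient.
\end{lem}

\begin{proof}
Comparing the kernels $2\lambda e^{-zt}$ and $2\lambda'e^{-z't}$ in $L^1(0,\infty)$, we find that $\|C_z-C_{z'}\|=O(\theta+\delta)$. Choose $\theta$ so that this is at most $1/4$. Put $C=C_{z'}$, and for $v$ in the given subspace define
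$$
v'=P_{y'}(1-CC^*)v.
$$
For $0\leq s,t<M/\lambda'$ we have $V_sV_t^*v\in H_{y-t+s}$. So (\ref{eqApprox}) shows that $v'$ differs from $(1-CC^*)v$ by $O(\delta)\|v\|$.

Since $\|C^*v\|\leq\|v\|/2$ and $\|C\|\leq1+O(\delta)$, it follows that $\|v'\|\geq\|v\|/3$. Thus the linear map $v\mapsto v'$ is injective. Finally $C^*(1-CC^*)=(1-C^*C)C^*$ has norm $O(\delta)$ by (\ref{eqIsom}).
\end{proof}

\begin{lem}\label{lemStart}
For some real $p$, the space $H_{2M/\lambda_0}$ contains a $(\lambda_0+ip)$-deficient line.
\end{lem}

\begin{proof}
Put $y=2M/\lambda_0$ and $\tau=\delta^2/\lambda_0$. Choose a unit vector $x_0\in E(\tau)$ orthogonal to $u(\tau)$, and let $v_0=x_0\xi$. Then $V_\tau^*v_0=0$, so $\|V_t^*v_0\|\leq3\delta$ for $t\geq\tau$. For $z=\lambda_0+ip$ put $w_p=G_zv_0$. By (\ref{eqKernel}),
$$
C_z^*w_p=-G_z^*v_0-\int e^{-ipr}k(r)v_0\,dr.
$$
Also $\|(1-P_y)V_tv_0\|\leq\delta$ for $t\leq M/\lambda_0$. Plancherel's theorem in the variable $p$ now gives
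$$
\int\big(\|C_z^*w_p\|^2+\|(1-P_y)w_p\|^2\big)\,dp=O(\delta^2/\lambda_0),\qquad \int\|w_p\|^2\,dp\geq1/\lambda_0.
$$
So for some $p$ we have $w_p\neq0$, and both $\|C_z^*w_p\|$ and $\|(1-P_y)w_p\|$ are $O(\delta)\|w_p\|$. The vector $P_yw_p$ spans the required line.
\end{proof}

We have no control over this frequency $p$. We remove it by passing to a time scale much shorter than $1/|p|$ and then returning. Let $\omega$ be the normal state that $\xi$ induces on $\B(H_E)$ through the identification $H\cong E(1)\otimes H$.

\begin{lem}\label{lemSlow}
There is a constant $c>0$ such that, for every sufficiently small $y>0$, there are contractions $a_j\in\A(0,y)$ with $a_j^*\to0$ strongly and
$$
\re\int_0^y\omega(a_j^*\sigma_r(a_j))\,dr\geq cy,\qquad j=1,2,\dots.
$$
\end{lem}

\begin{proof}
Fix $n$ and an $n$-dimensional subspace $D\subseteq E(1/\lambda_0)$. Put $\lambda_i=(1+\theta)^i\lambda_0$, and take $p$ from Lemma \ref{lemStart}. Choose $N$ so large that $|p|\leq\theta\lambda_N$ and
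\begin{equation}\label{eqFine}
\|V_t\eta-\eta\|\leq\delta\|\eta\|,\qquad t\leq M/\lambda_N,\quad\eta\in\mathbb C\xi+D\xi.
\end{equation}
Apply Lemma \ref{lemStep} along the path
$$
\lambda_0+ip,\quad\lambda_1+ip,\quad\dots,\quad\lambda_N+ip,\quad\lambda_N.
$$
This produces a unit vector $x\in E(y_1)$ with $\|C_{\lambda_N}^*x\xi\|=O(\delta)$. Here $y_1=O(M/\lambda_0)$, because $\sum_i1/\lambda_i=O(1/\lambda_0)$.

Next we raise the dimension. For $t<y_1$ let $u(t)^*x\in E(y_1-t)$ be the image of $x$ under the adjoint of left multiplication by $u(t)$, so that $V_t^*x\eta=(u(t)^*x)\eta$. Put
$$
\tilde x=x-2\lambda_N\int_0^{M/\lambda_N}e^{-\lambda_Nt}\,(u(t)^*x)\cdot u(t)\,dt\ \in E(y_1).
$$
By (\ref{eqFine}), $\|C_{\lambda_N}^*x\eta-\tilde x\eta\|\leq2\delta\|\eta\|$ for $\eta\in\mathbb C\xi+D\xi$. Taking $\eta=\xi$ shows that $\|\tilde x\|=O(\delta)$. Taking $\eta\in D\xi$ then shows that the $n$-dimensional subspace $xD\xi$ of $H_{y_1+1/\lambda_0}$ is $\lambda_N$-deficient.

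Apply Lemma \ref{lemStep} to this subspace along $\lambda_N,\lambda_{N-1},\dots,\lambda_0$. We arrive at a subspace of some $H_{y_2}$, where $y_2\leq BM/\lambda_0$ for an absolute constant $B$. Put $y=BM/\lambda_0$, which does not depend on $n$. Multiplying on the right by $u(y-y_2)$, we obtain an $n$-dimensional subspace of $E(y)$ whose unit vectors $x$ satisfy
\begin{equation}\label{eqDef}
\|C_{\lambda_0}^*x\xi\|=O(\delta).
\end{equation}
Since $n$ is arbitrary, there is an orthonormal sequence $x_j\in E(y)$, orthogonal to $u(y)$, each term of which satisfies (\ref{eqDef}).

Fix $j$, and put $v=x_j\xi$, $\lambda=\lambda_0$ and $f(t)=\langle V_tv,v\rangle$. Since $V_y^*v=0$, we have $|f(t)|\leq3\delta$ for $y\leq t\leq2y$. Also $\langle C_\lambda V_tv,v\rangle=O(\delta)$ by (\ref{eqDef}). Together with (\ref{eqApprox}), these give
$$
f(t)=2\lambda\int_t^ye^{-\lambda(r-t)}f(r)\,dr+O(\delta),\qquad0\leq t\leq y.
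$$
At $t=0$ this says $2\int_0^ye^{-\lambda r}f(r)\,dr=(1+O(\delta))/\lambda$. Integrating over $t$ instead gives
$$
\int_0^yf(r)\,dr=2\int_0^y(1-e^{-\lambda r})f(r)\,dr+O(\delta y).
$$
Consequently $\int_0^yf=1/\lambda+O(\delta y)$.

Let $a_j\in\A(0,y)$ be the rank one operator on $E(y)$ that sends $u(y)$ to $x_j$ and vanishes on $u(y)^\perp$. Then $a_j^*\to0$ strongly. On $H$, the operator $a_j$ acts as $\phi(x_j)V_y^*$, and $\sigma_r(a_j)$ acts as $\alpha_r(a_j)$ for $0\leq r\leq y$. We have $a_j\xi=v+O(\delta)$ and
$$
\alpha_r(a_j)\xi=\alpha_r(a_j)V_r\xi+O(\delta)=V_rv+O(\delta).
$$
Therefore
$$
\int_0^y\omega(a_j^*\sigma_r(a_j))\,dr=y\Big(\frac1{BM}+O(e^{-M})\Big).
$$
Fix $M$ so large that the real part is at least $y/(2BM)$. Since $\lambda_0$ may be any sufficiently large number, $y$ may be any sufficiently small one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propKey}]
First note that the algebras $\A(y,1)$, $y>0$, together generate $\B(H_E)$. Indeed, they contain $\A(1/2,1)$, and each $a\in\A(0,1/2)$ is the strong limit of $\sigma_t(a)$ as $t\downarrow0$. Hence $\bigcap_y\A(0,y)=\mathbb C1$. By weak compactness of the unit ball, a normal functional that vanishes at $1$ has norm tending to zero on $\A(0,y)$ as $y\to0$. The convergence is uniform on norm compact sets of such functionals.

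Let $\mathcal K\subseteq H_E$ be compact. It follows that, as $y\to0$,
\begin{equation}\label{eqScalar}
\langle\sigma_t(h)\zeta,\zeta'\rangle=\omega(h)\langle\zeta,\zeta'\rangle+o(1),
\end{equation}
uniformly in $t\in\T$, in $\zeta,\zeta'\in\mathcal K$, and in contractions $h\in\A(0,2y)$.

Take $a_j$ from Lemma \ref{lemSlow}. For $0\leq r\leq y$ put $\psi_j(r)=\omega(a_j^*\sigma_r(a_j))$ and $\psi_j(-r)=\overline{\psi_j(r)}$. Then $\nu_j=\int_{-y}^y\psi_j\geq2cy$. With $J=(0,\kappa-y)$, define
$$
b_j=(\kappa\nu_j)^{-1/2}\int_J\sigma_t(a_j)\,dt\ \in\A(0,\kappa).
$$
For fixed $y$, $b_j^*\to0$ strongly. Moreover
$$
\langle\sigma_s(b_j)\zeta,b_j\zeta'\rangle=\frac1{\kappa\nu_j}\int_J\int_{J+s}\langle\sigma_t(a_j)\zeta,\sigma_{t'}(a_j)\zeta'\rangle\,dt\,dt'.
$$

Where $|t-t'|>y$, the operators lie in commuting algebras, and the integrand equals $\langle\sigma_{t'}(a_j^*)\zeta,\sigma_t(a_j^*)\zeta'\rangle$. For fixed $y$ this tends to zero as $j\to\infty$, uniformly in $t,t'$ and in $\zeta,\zeta'\in\mathcal K$.

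Where $t-t'=r$ with $|r|\leq y$, the integrand is $\psi_j(r)\langle\zeta,\zeta'\rangle+o(1)$ by (\ref{eqScalar}). For each such $r$, the variable $t'$ runs over a set of measure $\kappa\Lambda(s)+O(y)$. Since $\nu_j\geq2cy$, this region contributes $\Lambda(s)\langle\zeta,\zeta'\rangle+o(1)$ as $y\to0$, uniformly in $j$ and $s$.

Choosing first $y$ and then $j$, we find for each $m$ an operator $b\in\A(0,\kappa)$ such that
\begin{equation}\label{eqB}
\|b^*\zeta\|\leq\frac1m,\qquad|\langle\sigma_s(b)\zeta,b\zeta'\rangle-\Lambda(s)\langle\zeta,\zeta'\rangle|\leq\frac1m
\end{equation}
for all $s\in\T$ and $\zeta,\zeta'\in\mathcal K$.

It remains to make $b$ a contraction. Let $Q_m\uparrow1$ be finite rank projections on $E(\kappa)$, regarded as elements of $\A(0,\kappa)$. Let $(\zeta_i)$ be dense in $H_E$, and fix a unit vector $x\in E(1-\kappa)$. Take for $\mathcal K$ the compact set consisting of the unit ball of $Q_mE(\kappa)\otimes x$ and the vectors $\zeta_i$ and $\sigma_s(Q_m)\zeta_i$, for $i\leq m$ and $s\in\T$. Then (\ref{eqB}) gives $\|bQ_m\|^2\leq1+1/m$, so $c_m=(1+1/m)^{-1}bQ_m$ is a contraction. By (\ref{eqB}) again, the two asserted limits hold on the vectors $\zeta_i$, hence on all vectors.
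\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{S:abs}

Let $\Gamma$ be the exponential product system of index one, so that $H_\Gamma$ is the symmetric Fock space over $L^2(\T)$. Write $\Omega$ for the vacuum in any fibre of $\Gamma$. The next lemma transfers the particles of $\Gamma$ into $E$. It consults the markers of $F$, but leaves almost no trace on them.

\begin{lem}\label{lemOne}
Let $E$ be nontrivial and $\eps>0$. Given finitely many vectors $\xi\in H_E$ and $\zeta\in H_E\otimes H_\Gamma$, there is an $\eps$-isomorphism $W$ of $E\otimes\Gamma\otimes F$ with itself such that, for all of them,
$$
\|W(\xi\otimes\Omega\otimes1)-\xi\otimes\Omega\otimes1\|<\eps,\qquad\dist\big(W(\zeta\otimes1),H_E\otimes\Omega\otimes1\big)<\eps.
$$
\end{lem}

\begin{proof}
It suffices to take the vectors $\zeta$ from a total set. So we may assume that each has the form
$$
\zeta=\eta\otimes a^*(f_1)\cdots a^*(f_k)\Omega,\qquad k\geq0.
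$$
Here $a^*$ is the creation operator, and the $f_i$ are continuous functions supported in pairwise disjoint closed arcs $I_i$. We may also assume $\eps<1$.

Form the markers of Section \ref{S:mark} with parameter $\eps/3$. For small $\kappa>0$, fill each block from its left end with as many consecutive {\em cells} of length $\kappa$ as will fit. Let $Y$ be the random set of left endpoints of cells, and put
$$
g_y=\kappa^{-1/2}1_{(y,y+\kappa)},\qquad f^Y=\sum_{y\in Y}\langle f,g_y\rangle g_y.
$$
Let $\zeta^Y$ be obtained from $\zeta$ by replacing each $f_i$ with $f_i^Y$. For every configuration, $f_i^Y\to f_i$ in $L^2$ as $\kappa\to0$, and $\|f_i^Y\|\leq\|f_i\|$. So we can fix $\kappa<1/4$ such that, for each $\zeta$, the arcs $I_i^\kappa$ are disjoint and
\begin{equation}\label{eqStep}
\mathbb E\|\zeta^Y-\zeta\|^2<\eps^2/4.
\end{equation}

Take $c_m$ from Proposition \ref{propKey}. Define a unitary $U_m$ on $E(\kappa)\otimes\Gamma(\kappa)$ by
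\begin{align*}
U_m(x\otimes\Omega)&=(1-c_mc_m^*)^{1/2}x\otimes\Omega-c_m^*x\otimes g_0,\\
U_m(x\otimes g_0)&=c_mx\otimes\Omega+(1-c_m^*c_m)^{1/2}x\otimes g_0,
\end{align*}
and as the identity on the orthogonal complement of these vectors. Since $c_m^*\to0$ strongly and $c_m^*c_m\to1$ weakly, we have for every $x$
\begin{equation}\label{eqCell}
U_m(x\otimes\Omega)-x\otimes\Omega\to0,\qquad U_m(x\otimes g_0)-c_mx\otimes\Omega\to0.
\end{equation}
Let $W_m$ act on $H_E\otimes H_\Gamma\otimes H_F$, viewed as a space of random vectors in $H_E\otimes H_\Gamma$, by the random unitary
$$
W_m(Y)=\prod_{y\in Y}\sigma_y(U_m).
$$
This is an $\eps$-isomorphism, by Lemma \ref{lemMark} with $G=G'=E\otimes\Gamma$. By (\ref{eqCell}) and bounded convergence, $W_m(\xi\otimes\Omega\otimes1)\to\xi\otimes\Omega\otimes1$.

Each term in the expansion of $\zeta^Y$ has at most one particle in each cell. So for fixed $Y$, (\ref{eqCell}) also gives $W_m(Y)\zeta^Y-\chi_m(Y)\otimes\Omega\to0$, where
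$$
\chi_m(Y)=T_{1,m}(Y)\cdots T_{k,m}(Y)\eta,\qquad T_{i,m}(Y)=\sum_{y\in Y}\langle f_i,g_y\rangle\sigma_y(c_m).
$$
The operators $T_{i,m}(Y)$ belong to $\A_E(I_i^\kappa)$, and they are bounded uniformly in $m$ and $Y$. For any two values $Y,Y'$, Proposition \ref{propKey} and the identity $\Lambda(y-y')=\langle g_y,g_{y'}\rangle$ give
$$
T_{i,m}(Y')^*T_{i,m}(Y)\to\langle f_i^Y,f_i^{Y'}\rangle\cdot1\quad\text{weakly}.
$$
For different $i$ these operators act on different tensor factors, so the weak limits may be multiplied. Hence
$$
\langle\chi_m(Y),\chi_m(Y')\rangle\to\langle\zeta^Y,\zeta^{Y'}\rangle.
$$
Use this with $Y'=Y$, and with $Y'$ an independent copy of $Y$. By bounded convergence,
$$
\mathbb E\|\chi_m(Y)-\mathbb E\chi_m(Y)\|^2\to\mathbb E\|\zeta^Y-\mathbb E\zeta^Y\|^2\leq\mathbb E\|\zeta^Y-\zeta\|^2.
$$
With (\ref{eqStep}), this shows that $W_m(\zeta\otimes1)$ is within $\eps$ of $(\mathbb E\chi_m(Y))\otimes\Omega\otimes1$ for large $m$.
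\end{proof}

Define an isometry $L:H_E\to H_E\otimes H_F$ by $L\xi=\xi\otimes1$.

\begin{lem}\label{lemAll}
Let $E$ be nontrivial and $\eps>0$. Given finitely many $\xi\in H_E$ and $\zeta\in H_E\otimes H_F$, there is an $\eps$-isomorphism $W$ of $E\otimes F$ with itself such that $\|WL\xi-L\xi\|<\eps$ and $\dist(W\zeta,LH_E)<\eps$ for all of them.
\end{lem}

\begin{proof}
An orthonormal basis of the multiplicity space of $F$ gives decompositions $F=\Gamma^{\otimes n}\otimes F_n$ in which the vacuum factorizes. Each $F_n$ is isomorphic to $F$ by an isomorphism that preserves the vacuum. The subspaces $H_\Gamma^{\otimes n}\otimes1$ increase to a dense subspace of $H_F$, so we may assume that every $\zeta$ lies in $H_E\otimes H_\Gamma^{\otimes n}\otimes1$. Put
$$
H^{(i)}=H_E\otimes H_\Gamma^{\otimes i}\otimes\Omega^{\otimes(n-i)}\otimes1,\qquad0\leq i\leq n.
$$
For $i=n,n-1,\dots,1$ in turn, apply Lemma \ref{lemOne} to $E\otimes\Gamma^{\otimes(i-1)}$, the $i$th copy of $\Gamma$, and $F_n$. We get an $(\eps/n)$-isomorphism $W_i$ of $E\otimes F$ that moves each $L\xi$ by less than $\eps/n$, and carries the projection of each $W_{i+1}\cdots W_n\zeta$ on $H^{(i)}$ to within $\eps/n$ of $H^{(i-1)}$. Take $W=W_1\cdots W_n$.
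\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Corollary \ref{corMark}, it suffices to show that $E\otimes F$ is $\eps$-isomorphic to $E$ for every nontrivial $E$ and every $\eps>0$. For then every such $E$ is $2\eps$-isomorphic to $F$.

Let $(\xi_j)$ and $(\zeta_j)$ be dense sequences in $H_E$ and $H_E\otimes H_F$. We choose inductively $2^{-n}\eps$-isomorphisms $W_n$ of $E\otimes F$, and vectors $\xi_{n,j}\in H_E$ for $j\leq n$. Writing $L_n=W_1^*\cdots W_n^*L$, we require that
\begin{enumerate}
\item[(i)] $\|W_nL\xi-L\xi\|<2^{-n}$ whenever $\xi$ is one of the $\xi_j$ with $j\leq n$, or one of the $\xi_{m,j}$ with $m<n$;
\item[(ii)] $\|L_n\xi_{n,j}-\zeta_j\|<2^{-n}$ for $j\leq n$.
\end{enumerate}
This is possible by Lemma \ref{lemAll}, applied to the vectors $W_{n-1}\cdots W_1\zeta_j$, $j\leq n$.

For the vectors in (i) we have $\|L_n\xi-L_{n-1}\xi\|<2^{-n}$. So $L_n$ converges strongly to an isometry $L_\infty$, and (ii) gives $\|L_\infty\xi_{n,j}-\zeta_j\|<2^{1-n}$. Hence $L_\infty$ is unitary. It intertwines the rotations, because each $L_n$ does.

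Finally, $L^*\A_{E\otimes F}(I)L=\A_E(I)$ for every arc $I$, and $W_n\cdots W_1$ is an $\eps$-isomorphism. Therefore $L_n^*bL_n\in\A_E(I^\eps)$ for $b\in\A_{E\otimes F}(I)$. Passing to the weak limit, we see that $L_\infty^*$ is an $\eps$-isomorphism.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{S:res}

Let $G$ be the product system of $\alpha$, and let $0<\eps\leq1/10$. We will construct $\N$ with $\alpha_{2\eps}(\M)\subseteq\N$, which is enough. By Theorem \ref{thmB} there is an $\eps$-isomorphism $W$ from $E$ to $G$. The first step is to unroll it from the circle to the half line.

For $0\leq s<t$, the algebra $\M(s,t)=\alpha_s(\M)\cap\alpha_t(\M)'$ is canonically isomorphic to $\B(G(t-s))$. When $t-s<1$ it is thereby identified with the algebra $\A_G$ of the arc $(s,t)$ modulo $1$. These identifications respect inclusions, and they turn $\alpha_r$ into $\sigma_r$. So for an interval $I\subseteq[\eps,\infty)$ of length at most $1/2$, the map $\operatorname{Ad}W$ gives a unital normal homomorphism
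$$
\Theta_I:\B(E(|I|))\to\M(I^\eps).
$$
These maps are compatible with inclusions of intervals, and $\alpha_r\circ\Theta_I=\Theta_{I+r}$.

Disjoint intervals give commuting ranges. By subdividing, it is enough to check this for intervals of length at most $1/8$. If they are at least $2\eps$ apart, the ranges lie in commuting algebras $\M(\cdot)$. Otherwise both lie in one interval of length at most $1/2$. Hence, by subdividing and taking tensor products, we can define $\Theta_I$ for every bounded interval $I\subseteq[\eps,\infty)$, with the same properties.

Let $\N(s,t)$ be the range of $\Theta_{(s,t)}$. It is a type $I$ factor. Since both $W$ and $W^*$ are $\eps$-isomorphisms, we have
\begin{equation}\label{eqNest}
\N(s,t)\subseteq\M(s-\eps,t+\eps),\qquad\M(s,t)\subseteq\N(s-\eps,t+\eps),
\end{equation}
the first for $s\geq\eps$ and the second for $s\geq2\eps$. Define
$$
\N=\N(\eps,3\eps)\vee\alpha_{2\eps}(\M).
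$$
By (\ref{eqNest}), $\N$ contains every $\N(s,t)$. Hence it contains
$$
\alpha_t(\N)=\N(\eps+t,3\eps+t)\vee\alpha_{2\eps+t}(\M).
$$

We show next that $\N$ is a type $I$ factor. Recall that a von Neumann algebra on $K_1\otimes K_2$ that contains $1\otimes\B(K_2)$ has the form $\mathcal Q\otimes\B(K_2)$. Put $\mathcal P=\M(2\eps,6\eps)$. By (\ref{eqNest}) there are von Neumann algebras $\mathcal Q_1\subseteq\M(0,2\eps)$ and $\mathcal Q_2\subseteq\M(6\eps,8\eps)$ such that
$$
\N(\eps,4\eps)\vee\mathcal P=\mathcal Q_1\otimes\mathcal P,\qquad\N(4\eps,7\eps)\vee\mathcal P=\mathcal P\otimes\mathcal Q_2.
$$
Since $\mathcal P\subseteq\N(\eps,7\eps)$, it follows that $\N(\eps,7\eps)=\mathcal Q_1\otimes\mathcal P\otimes\mathcal Q_2$. This is a type $I$ factor, so $\mathcal Q_1$ is one too. Therefore so is $\N=\mathcal Q_1\otimes\alpha_{2\eps}(\M)$.

It remains to identify the product system $E'$ of the restriction $\beta$ of $\alpha$ to $\N$. The factor $\N(\eps,\eps+t)$ commutes with $\beta_t(\N)$. The algebra that the two generate contains $\alpha_{2\eps+t}(\M)$ and $\N(\eps,3\eps+t)\supseteq\M(2\eps,2\eps+t)$, so it is all of $\N$. Hence
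$$
\N(\eps,\eps+t)=\N\cap\beta_t(\N)'\cong\B(E'(t)).
$$
Thus $\Theta_t=\Theta_{(\eps,\eps+t)}$ is an isomorphism of $\B(E(t))$ onto $\B(E'(t))$, and $\Theta_{s+t}=\Theta_s\otimes\Theta_t$.

Each $\Theta_t$ is implemented by a unitary $v_t:E(t)\to E'(t)$, and we can choose $v_t$ to be Borel in $t$. To see this, take a Borel field of orthonormal bases $e_i(t)$ of $E(t)$, with matrix units $e_{ij}(t)$. For $t<T$ we have $\Theta_t(e_{ij}(t))=\Theta_T(e_{ij}(t)\otimes1)$, which is Borel in $t$. Choose a Borel unit section $e'(t)$ in the range of the rank one projection $\Theta_t(e_{11}(t))$, and put $v_te_i(t)=\Theta_t(e_{i1}(t))e'(t)$.

Now $v_{s+t}=\mu(s,t)\,v_s\otimes v_t$, where $\mu$ is a Borel function of modulus one satisfying the multiplier equation on $(0,\infty)$. Every such multiplier has the form $h(s)h(t)/h(s+t)$ with $h$ Borel of modulus one \cite[Chapter 3]{arvMono}. The unitaries $h(t)v_t$ form an isomorphism of $E$ onto $E'$. \qed

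\begin{rem}[Shift equivalence]
Let $j:\N\to\M$ be the inclusion in Theorem \ref{thmA}, and let $k:\M\to\N$ be $\alpha_\eps$. Both maps intertwine the semigroups, and $jk=\alpha_\eps$, $kj=\beta_\eps$. These are the equations of a shift equivalence of lag $\eps$ in the sense of Williams \cite{williams}. So every shift equivalence class of proper $E_0$-semigroups meets every cocycle conjugacy class of them. In particular, no invariant of cocycle conjugacy that is also an invariant of shift equivalence can distinguish two proper $E_0$-semigroups.
\end{rem}

\begin{rem}[White noise]
The CCR flow is implemented by the second quantized translation group $U_t$ on the Fock space over $L^2(\mathbb R)$, acting on the algebra $\M$ of the future. By Theorem \ref{thmA}, every nontrivial product system arises from this one group. One only has to replace $\M$ by a suitable type $I$ factor lying between $U_\eps\M U_\eps^*$ and $\M$. The whole variety of product systems is therefore present in the ways of separating the past of white noise from its future within a time interval of length $\eps$.
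\end{rem}

\end{document}
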